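\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\newcommand{\Conv}[1]{\operatorname{Conv}\{#1\}}

\begin{document}

\title[Vanishing local $h$-polynomials in dimensions 2 and 3]{A short proof of the classification of triangulations with vanishing local $h$-polynomial in dimensions 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Moura, Gunther, Payne, Schuchardt, and Stapledon showed that every geometric triangulation of a triangle or tetrahedron with vanishing local $h$-polynomial arises, by conical facet refinements, from the trivial subdivision or from one exceptional subdivision of the triangle. We give a short, elementary proof. The main step is common to both dimensions: when the triangulation cannot be split into two smaller ones, a cone structure spreads from one facet to all the others.
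\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplex with $d$ vertices, and let $\Gamma$ be a geometric triangulation of $\Delta$. Writing $|G|$ for the number of vertices of a possibly empty face $G$, the $h$-polynomial of $\Gamma$ is $h(\Gamma;x)=\sum_{G\in\Gamma}x^{|G|}(1-x)^{d-|G|}$. Stanley's \emph{local $h$-polynomial} \cite{Stanley92} is the alternating sum
\begin{equation}\label{eq:def}
\ell(\Gamma;x)=\ell_0+\ell_1x+\cdots+\ell_dx^d=\sum_{F\le\Delta}(-1)^{d-|F|}\,h(\Gamma_F;x)
\end{equation}
over the restrictions $\Gamma_F$ of $\Gamma$ to the faces of $\Delta$.

A \emph{conical facet refinement} replaces one facet of a triangulation by the cone over a triangulation of one of its codimension 1 faces, and leaves every other facet unsubdivided. We say that $\Gamma$ is \emph{built from} $\Gamma'$ if a finite sequence of these operations leads from $\Gamma'$ to $\Gamma$. The \emph{triforce} is the subdivision of a triangle into four, given by choosing a point in the interior of each side and joining these points in pairs.

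We give new proofs of the following two theorems of de Moura, Gunther, Payne, Schuchardt, and Stapledon \cite{dMGPSS20}.

\begin{theorem}\label{thm:dim2}
If $\dim\Delta=2$ and $\ell(\Gamma;x)=0$, then $\Gamma$ is built from the trivial subdivision or from the triforce.
\end{theorem}

\begin{theorem}\label{thm:dim3}
If $\dim\Delta=3$ and $\ell(\Gamma;x)=0$, then $\Gamma$ is built from the trivial subdivision.
\end{theorem}

\noindent Along the way we also prove their third theorem. It concerns the \emph{internal edge graph} $\Sigma$, which consists of the edges of $\Gamma$ not contained in $\partial\Delta$, together with their endpoints.

\begin{theorem}\label{thm:graph}
If $\dim\Delta\ge3$ and $\ell_1=\ell_2=0$, then each component of $\Sigma$ is a tree with exactly one vertex lying in a face of $\Delta$ of codimension at least $2$.
\end{theorem}

These results answer the low-dimensional cases of a question of Stanley \cite[Problem~4.13]{Stanley92}. Larson, Payne, and Stapledon \cite{LPS23} later used local face modules to obtain further necessary conditions for vanishing. The only earlier proof of the classification that we know is the original one.

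That proof of Theorem~\ref{thm:dim3} searches for a subdivided tetrahedron that can be replaced by a single facet. It has eight subcases, which involve the internal edge graphs of the four boundary triangles, the stars of the deepest leaves of $\Sigma$, and a procedure that enlarges a polygon to a triangle. We keep the idea of replacing a subdivided simplex by a facet, but dispense with the search. If no nontrivial replacement is possible, a walk through adjacent facets shows that $\Gamma$ is itself a cone, or else the triforce. This walk (Lemma~\ref{lem:spread}) is the new step. In dimension 3, its input is one observation about the link of an edge (Lemma~\ref{lem:link}).

Several ingredients come from \cite{dMGPSS20}. Lemma~\ref{lem:pocket} is a version of their Proposition~2.3 and Lemma~4.1, and Section~\ref{sec:graph} is a shortened form of their extremal and counting arguments. Tetrahedra like those in Lemmas~\ref{lem:wall} and~\ref{lem:link} occur in their Subcases~1.3, 2.1, and~2.2.3. We prove everything we use, apart from standard facts about triangulations. In particular, we do not need Stanley's symmetry or nonnegativity theorems.

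\section{Preliminaries}

Throughout, $d\ge3$. The codimension 1 faces $F_1,\ldots,F_d$ of $\Delta$ are its \emph{sides}. The faces of $\Gamma$ with $d$ and $d-1$ vertices are its \emph{facets} and \emph{ridges}. A face $G\in\Gamma$ is \emph{carried} by the smallest face $F\le\Delta$ containing it, and its \emph{excess} is $\dim F-\dim G$. It is \emph{interior} if it lies in no side. A vertex is a \emph{side vertex} if it lies in exactly one side, and is \emph{low} if it lies in at least two. We will often use the following remark:
\begin{quote}
if $v$ is carried by the side $F$, then an edge $vu$ is interior exactly when $u\notin F$.
\end{quote}

The standard facts we need are these. An interior ridge lies in two facets, and any other ridge lies in one. The \emph{dual graph}, in which two facets are adjacent when they share a ridge, is connected. The closed star of an interior face is a neighborhood of the barycenter of that face in the affine span of $\Delta$. For $d=4$, the link of an interior edge is a cycle.

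\subsection{Formulas for the first two coefficients}
Suppose $\Gamma$ has $n$ interior vertices, $s$ side vertices, and $e$ interior edges. Then, as in \cite[Example~2.3]{Stanley92},
\begin{equation}\label{eq:l12}
\ell_1=n,\qquad \ell_2=e-s-(d-1)n.
\end{equation}
Indeed, if $|F|=k$ and $\Gamma_F$ has $f_0$ vertices and $f_1$ edges, then the coefficients of $x$ and $x^2$ in $h(\Gamma_F;x)$ are $f_0-k$ and $f_1-(k-1)f_0+\binom k2$. In \eqref{eq:def}, the terms $-k$ and $\binom k2$ cancel because $d\ge3$. Collecting the contribution of each vertex and edge gives \eqref{eq:l12}.

\subsection{Elementary properties of pockets}

\begin{definition}
A \emph{pocket} of $\Gamma$ is a full-dimensional simplex $P\subseteq\Delta$ such that every codimension $1$ face of $P$ not contained in $\partial\Delta$ is a ridge of $\Gamma$. These faces are the \emph{lids} of $P$. We call $\Gamma$ \emph{irreducible} if every pocket other than $\Delta$ is a facet of $\Gamma$.
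\end{definition}

\begin{lemma}\label{lem:pocket}
Let $P$ be a pocket of $\Gamma$.
\begin{enumerate}
\item $\Gamma$ restricts to a triangulation $\Gamma_P$ of $P$, and replacing $\Gamma_P$ by the single facet $P$ gives a triangulation $\Gamma^P$ of $\Delta$.
\item $\ell_i(\Gamma)=\ell_i(\Gamma^P)+\ell_i(\Gamma_P)$ for $i=1,2$.
\item If $\Gamma_P$ is built from the trivial subdivision, then $\Gamma$ is built from $\Gamma^P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The interior of a facet misses $\partial P$. So each facet lies either in $P$ or in the closure $Z$ of $\Delta\smallsetminus P$. Near a point of $P$ that is on no lid, $P$ and $\Delta$ coincide, so $P\cap Z$ is covered by the lids. For a facet $T\subseteq Z$, the set $T\cap P$ is therefore a union of common faces of $T$ and $P$. Being convex, it is a single common face.

(2) The faces contained in $Z$ are the same for $\Gamma$ and $\Gamma^P$. Those that also lie in $P$ are faces of $P$, and so have excess $0$ in $P$. A face of $\Gamma$ or $\Gamma^P$ not contained in $Z$ has the same excess in $P$ as in $\Delta$, since $P$ and $\Delta$ coincide near its barycenter; for a face of $\Gamma^P$, this excess is $0$. Thus the set of faces of positive excess in $\Gamma$ is the disjoint union of the corresponding sets for $\Gamma^P$ and $\Gamma_P$, with excesses preserved. Now apply \eqref{eq:l12}.

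(3) Every triangulation in a sequence leading to $\Gamma_P$ is refined by $\Gamma_P$, and so leaves the lids unsubdivided. The same sequence can therefore be performed inside $\Gamma^P$.
\end{proof}

\section{The internal edge graph}\label{sec:graph}

In this section we assume that $d\ge4$ and $\ell_1=0$. Every vertex of $\Gamma$ is then either a side vertex or low.

\begin{lemma}\label{lem:cycles}
A component $C$ of $\Sigma$ with no low vertex has at least two cycles.
\end{lemma}

\begin{proof}
Suppose $C$ has at most one cycle. Let $\lambda_i$ be the barycentric coordinate vanishing on $F_i$. After relabeling the sides, we will find an interior face $G=\Conv{v_1,\ldots,v_k}$, with $k\in\{2,3\}$, such that $\pi=(\lambda_1,\ldots,\lambda_k)$ maps every vertex $u$ of the link of $G$ into
\[
Q=\Conv{0,\pi(v_1),\ldots,\pi(v_k)}\subset\R^k .
\]
This gives a contradiction. Indeed, $\pi$ then maps the closed star of $G$ into $Q$, and $\pi$ is an open map because $k<d$. So the barycenter of $G$ maps to an interior point of $Q$. But then $Q$ is a $k$-simplex, and that point lies in its face opposite $0$.

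If some triangle of $\Gamma$ has all three edges in $C$, take it for $G$, with $v_i$ carried by $F_i$. A link vertex $u\notin F_1\cap F_2\cap F_3$ would belong to $C$. It would then lie in only one side, and so be joined in $C$ to at least two of the $v_i$, creating a second cycle. Hence $\pi(u)=0$ for every link vertex $u$.

Otherwise, among the edges $v_1v_2$ of $C$ with $v_i$ carried by $F_i$, let $G$ maximize $\lambda_2(v_1)+\lambda_1(v_2)$. A link vertex $u$ lies in $F_1\cup F_2$, or else the triangle $uv_1v_2$ would have all its edges in $C$. By symmetry, say $u\in F_1$. Either $\lambda_2(u)=0$, or $uv_2$ is an edge of $C$ and maximality gives $\lambda_2(u)\le\lambda_2(v_1)$. In both cases $\pi(u)$ lies on the segment from $0$ to $\pi(v_1)$.
\end{proof}

The next proposition contains Theorem~\ref{thm:graph}.

\begin{proposition}\label{prop:forest}
We have $\ell_2\ge0$, with equality if and only if each component of $\Sigma$ is a tree with exactly one low vertex.
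\end{proposition}

\begin{proof}
Every side vertex belongs to $\Sigma$, since a facet containing it has a vertex outside its side. For a component $C$, let $m(C)$ be its number of low vertices, and let $b(C)=\#\{\text{edges}\}-\#\{\text{vertices}\}+1$ be its first Betti number. By \eqref{eq:l12},
\[
\ell_2=\sum_C\bigl(b(C)+m(C)-1\bigr).
\]
If $m(C)=0$, then $b(C)\ge2$ by Lemma~\ref{lem:cycles}. So each summand is nonnegative, and it vanishes exactly when $m(C)=1$ and $b(C)=0$.
\end{proof}

\section{Dimensions 2 and 3}

We say that $\Gamma$ is a \emph{cone} if some side $F$ contains all of its vertices but one. In that case $\Gamma$ is the cone over $\Gamma_F$, so it is built from the trivial subdivision.

Call a facet a \emph{corner} if it has at most one interior ridge. If all facets are corners, then there are at most two of them, so $\Gamma$ has at most one vertex besides those of $\Delta$. If moreover $\ell_1=0$, such a vertex lies in a side. Hence:
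\begin{equation}\label{eq:corner}
\text{if $\ell_1=0$ and every facet is a corner, then $\Gamma$ is a cone.}
\end{equation}

A \emph{wall} is an interior ridge none of whose proper faces is interior. In an irreducible triangulation, every wall cuts off a corner.

\begin{lemma}\label{lem:wall}
Suppose $\Gamma$ is irreducible. Let $R$ be a wall, and let $F$ be a side containing a codimension $1$ face of $R$. Then $\Conv{a,R}$ is a corner facet of $\Gamma$ for some vertex $a$ of $F$.
\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_{d-1}$ be the vertices of $R$, and let $R_i$ be the face of $R$ opposite $r_i$. Choose a side containing each $R_i$, with $F$ among the choices. These sides are distinct, because $R$ is interior. So we may assume $R_i\subseteq F_i$, and then $r_i\notin F_i$.

Let $a$ be the vertex $F_1\cap\cdots\cap F_{d-1}$ of $\Delta$. The $r_i$ lie one on each edge of $\Delta$ through $a$, and differ from $a$. Thus $P=\Conv{a,R}$ is a full-dimensional simplex. Its codimension 1 faces are $R$ and the simplices $\Conv{a,R_i}\subseteq F_i$. So $P$ is a pocket other than $\Delta$, hence a facet, and $R$ is its only interior ridge.
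\end{proof}

\begin{lemma}\label{lem:spread}
Suppose $\Gamma$ is irreducible. Fix a side $F$ and a vertex $w\notin F$ of $\Gamma$, and call a facet \emph{good} if $w$ is its only vertex outside $F$. Assume that
\begin{enumerate}
\item[(a)] some good facet is not a corner, and
\item[(b)] whenever two facets share a ridge that is not a wall, and one of them is good, so is the other.
\end{enumerate}
Then $\Gamma$ is a cone.
\end{lemma}

\begin{proof}
It suffices to show that all facets are good. Let $T_0$ be as in (a), and let $T_0,T_1,\ldots,T_m$ be a shortest path in the dual graph to a given facet. None of $T_0,\ldots,T_{m-1}$ is a corner.

Suppose that $j<m$ and $T_j$ is good, and put $R=T_j\cap T_{j+1}$. If $R$ is not a wall, then $T_{j+1}$ is good by (b). If $R$ is a wall, then all its vertices except $w$ lie in $F$, so Lemma~\ref{lem:wall} gives a corner facet $\Conv{a,R}$ with $a\in F$. This facet is good. It is not $T_j$, so it is $T_{j+1}$.
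\end{proof}

We prove both theorems by induction on the number of facets. If $\Gamma$ is reducible, then $P$ will denote a pocket that is neither $\Delta$ nor a facet. Both $\Gamma_P$ and $\Gamma^P$ then have fewer facets than $\Gamma$.

\subsection{Dimension 2}
Here we use only the hypothesis $\ell_1=0$, and we carry out the induction under that hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm:dim2}]
Suppose $\Gamma$ is reducible. Neither $\Gamma_P$ nor $\Gamma^P$ has an interior vertex, so the induction hypothesis applies to both. Since $P\ne\Delta$, it has a lid, which $\Gamma_P$ leaves unsubdivided. So $\Gamma_P$ does not refine a triforce, and it must be built from the trivial subdivision. We conclude by Lemma~\ref{lem:pocket}(3).

Suppose $\Gamma$ is irreducible. By \eqref{eq:corner}, we may assume that some facet $T$ is not a corner. Every interior edge is a wall, so condition (b) of Lemma~\ref{lem:spread} is vacuous. If $T$ has an edge in a side $F$, that lemma shows that $\Gamma$ is a cone. Otherwise, $T$ has one vertex in the interior of each side, and its three neighbors are corners by Lemma~\ref{lem:wall}. Then $\Gamma$ is the triforce.
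\end{proof}

\subsection{Dimension 3}
An interior triangle now fails to be a wall exactly when it contains an interior edge. The following lemma lets us cross such triangles.

\begin{lemma}\label{lem:link}
Suppose $d=4$, $\ell_1=\ell_2=0$, and $\Gamma$ is irreducible. Let $vw$ be an interior edge with $w$ low. Then $v$ is carried by a side, and the link $L$ of $vw$ lies in that side.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:forest}, the component $C$ of $\Sigma$ containing $w$ is a tree, and all its other vertices are side vertices. Say $v$ is carried by $F_1$, and suppose $L$ has a vertex $u\notin F_1$. Then $uv$ is an edge of $C$, so $u$ is carried by another side, say $F_2$. As $C$ has no cycle, $uw$ is not interior, so $w\in F_2$. We will show that $L\subseteq F_2$.

First, both neighbors of $u$ on the cycle $L$ lie in $F_2$. For if a neighbor $z$ did not, then $w,v,u,z$ would be a path in $C$, and $z$ would be a side vertex. Its side cannot contain both $v$ and $w$, so $zv$ or $zw$ would be interior, closing a cycle in $C$.

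The same argument applies to every vertex of $L$ in $F_2\smallsetminus F_1$. So, walking along $L$ from $u$ in either direction, we remain in $F_2$ up to and including the first vertex in $F_1$, if there is one. Either the two walks cover $L$, and $L\subseteq F_2$, or they end at distinct vertices $p,q\in F_1\cap F_2$. In the latter case $\Conv{v,w,p,q}$ is a tetrahedron, since $v\in F_1\smallsetminus F_2$ and $w\notin F_1$. Its faces $vwp$ and $vwq$ are interior ridges of $\Gamma$, while $vpq\subseteq F_1$ and $wpq\subseteq F_2$. So it is a pocket other than $\Delta$, hence a facet. Then $pq$ is an edge of $L$, which closes the two walks into a cycle. Again $L\subseteq F_2$.

The closed star of $vw$ is therefore contained in the tetrahedron $\Conv{v,F_2}$. But $w$ is low, so it lies on the boundary of $F_2$, and $vw$ lies on the boundary of this tetrahedron. This is impossible, because the closed star is a neighborhood of the midpoint of $vw$.
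\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim3}]
We carry out the induction under the hypothesis $\ell_1=\ell_2=0$. Suppose $\Gamma$ is reducible. Neither $\Gamma_P$ nor $\Gamma^P$ has an interior vertex. Their coefficients $\ell_2$ are nonnegative by Proposition~\ref{prop:forest} and sum to zero by Lemma~\ref{lem:pocket}(2), so both vanish. We conclude by induction and Lemma~\ref{lem:pocket}(3).

Suppose $\Gamma$ is irreducible. We show that it is a cone, using Lemma~\ref{lem:spread}.

\smallskip
\noindent\textbf{Case 1:} \textit{$\Sigma$ is empty.}
Every interior ridge is a wall, so (b) is vacuous. By \eqref{eq:corner}, we may assume that some facet $T$ is not a corner. Each of its six edges lies in one of the four sides, so some side $F$ contains two edges of $T$, and hence three of its vertices. Taking $w$ to be the fourth vertex gives (a).

\smallskip
\noindent\textbf{Case 2:} \textit{$\Sigma$ is nonempty.}
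By Proposition~\ref{prop:forest}, there is an interior edge $vw$ with $w$ low and $v$ carried by a side $F$. By Lemma~\ref{lem:link}, every facet containing an interior edge from $w$ to a vertex in $F$ is good.

In particular, any facet containing $vw$ is good. Its two ridges through $vw$ are interior, which gives (a). For (b), an interior ridge of a good facet has the form $wpq$ with $p,q\in F$. If it is not a wall, then $wp$ or $wq$ is interior, so both facets containing it are good.
\end{proof}

\section{Higher dimensions}

Lemmas~\ref{lem:pocket}, \ref{lem:wall}, and~\ref{lem:spread} hold for all $d\ge3$. For $d\ge5$, however, an interior ridge with no interior edge may still contain an interior triangle, so $\Sigma$ no longer determines which ridges are walls. The classification itself also fails to extend. By \cite[Proposition~5.1]{dMGPSS20}, the triangulations of the $4$-simplex with vanishing local $h$-polynomial cannot all be built from finitely many of them.

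\end{document}
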